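# Horseshoes and Strange Attractors in a Slowly Driven Variant of the Murali–Lakshmanan–Chua Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos in the sinusoidally forced *parallel* LCR circuit with Chua's diode is known from experiment and simulation. We prove it at low driving frequency, for an explicit range of circuit parameters containing the original values. Below a narrow band around an explicit curve in the $(F-\omega)$ plane, a torus attracts all solutions but one. Above the band, one periodic solution attracts everything. Inside it, at every low frequency, there are horseshoes with at least $\mathrm{const}/\omega$ symbols. For a set of low frequencies of density one, the band also contains strange attractors for a positive measure set of amplitudes, infinitely many coexisting stable subharmonics, and period-doubling cascades. No computer assistance is used.

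## I. INTRODUCTION

The variant of the Murali–Lakshmanan–Chua (MLC) circuit was introduced in [Thamilmaran et al., 2000], where measurements and simulations revealed quasiperiodicity, period adding and several routes to chaos. Later studies extended the phase diagram [Thamilmaran & Lakshmanan, 2002], computed orbits by joining the explicit solutions of the linear zones [Sivaganesh et al., 2018], and examined extreme events [Pal & Ghosh, 2026]. However, to our knowledge neither a horseshoe nor a strange attractor has been proved to exist in this circuit.

The theory of related oscillators uses an idealized device or a special drive. Inaba and Mori [1991] obtained a circle map by treating a diode as an ideal switch. The horseshoes of Levinson [1949], Levi [1981] and Haiduc [2009], and the attractors of Guckenheimer et al. [2006], occur in a relaxation limit. Those of Wang and Young [2003] are produced by kicks. In this paper the components are fixed and the source is sinusoidal. Only its amplitude and frequency vary.

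The mechanism is phase resetting. Each peak of the drive resets the self-oscillation, and at a critical amplitude the reset cycle passes through the unstable focus, around which the isochrons spiral. This geometric picture is due to Winfree [1980] and Guckenheimer [1975], and was explored numerically for pulsed oscillators in [Lin, 2006; Langfield et al., 2020]. Slow passage through a piecewise-linear Hopf-like bifurcation was studied in [Penalva et al., 2022]. Our task is to show that such a reset really occurs in the circuit and that its isochrons really spiral. We must also keep the relevant orbits from grazing the diode's breakpoints, where the smooth theory of strange attractors does not apply.

## II. PHASE DIAGRAM OF MLC VARIANT CIRCUIT

The normalized circuit equations are

$$\dot x=F\sin\omega t-x-y-g(x),\qquad \dot y=\beta x,\tag{1}$$

with $g(x)=bx+\frac12(a-b)(|x+1|-|x-1|)$. Put

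$$\gamma=-\frac{1+a}{2\sqrt\beta},\qquad \delta=\frac{1+b}{2\sqrt\beta},\qquad F_c(\omega)=\frac{\sqrt{(\beta-\omega^2)^2+(1+a)^2\omega^2}}{\omega}.$$

We assume throughout that $0<\gamma<\delta<1$. The original values $a=-1.121$, $b=-0.604$, $\beta=0.05$ give $\gamma\approx0.27$ and $\delta\approx0.89$, and satisfy every hypothesis below.

Let $\Pi$ be the flow over half a forcing period followed by $(x,y)\mapsto(-x,-y)$. By symmetry, $\Pi^2$ is the stroboscopic map. Different initial times give conjugate maps.

**Theorem 1.** *There are $C_0,k_0,\omega_0>0$ such that the following hold for every $0<\omega<\omega_0$.*

*(i) If $0<F\le F_c-C_0\omega$, all solutions except one unstable periodic solution converge to an invariant torus.*

*(ii) If $F\ge F_c+C_0\omega$, all solutions converge to one exponentially stable solution of period $2\pi/\omega$.*

*(iii) For an open interval of $F$ in $|F-F_c|<C_0\omega$, the map $\Pi$ has a compact invariant set that factors onto the full shift on at least $k_0/\omega$ symbols. Its topological entropy is thus at least $\log(k_0/\omega)$.*

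A set $\mathcal L\subset(0,\infty)$ has *density one* if $|\mathcal L\cap[0,X]|/X\to1$ as $X\to\infty$.

**Theorem 2.** *Assume also $\delta\ge1/\sqrt2$. Fix an integer $n$ and a tolerance. For a density one set of values of $1/\omega$, the region $|F-F_c|<C_0\omega$ contains an interval of amplitudes with the following property. For a suitable initial time, and after affine rescaling of state and amplitude, $\Pi$ is real analytic and lies within the tolerance, in the $C^n$ norm, of the family*

$$(\xi_1,\xi_2)\mapsto(\xi_1^2+\alpha,\,0),\qquad |\xi_1|,|\xi_2|,|\alpha|\le3.\tag{2}$$

A *strange attractor* is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Corollary.** *If $\delta\ge1/\sqrt2$, then for a density one set of $1/\omega$ the circuit has a strange attractor for a set of $F$ of positive Lebesgue measure. It has infinitely many stable subharmonics for a residual subset of an interval of $F$, and it undergoes period-doubling cascades as $F$ varies.*

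*Proof.* At $\alpha=-2$ the critical orbit $0\mapsto-2\mapsto2$ of (2) lands on a repelling fixed point, transversally in $\alpha$. Every smooth family of diffeomorphisms $C^3$-close to (2) therefore generically unfolds a quadratic homoclinic tangency of a dissipative saddle [Palis & Takens, 1993, Ch. 6].

Every such unfolding contains a positive measure set of parameters with strange attractors [Mora & Viana, 1993]. Smooth linearizability of the saddle is not needed for this [Romero, 1995; Gonchenko et al., 2008]. It also contains intervals in which a residual set of parameters has infinitely many sinks [Newhouse, 1979; Robinson, 1983], and period-doubling cascades [Yorke & Alligood, 1983; Palis & Takens, 1993, Ch. 3]. ∎

To prove the theorems, replace $t$ by $\sqrt\beta\,t$ and $y$ by $y/\sqrt\beta$, and set

$$\varepsilon=\frac{\omega}{\sqrt\beta},\qquad \Lambda=\frac1\varepsilon,\qquad B=\frac F{F_c}=1+\mu\varepsilon^2,\qquad \kappa=2(\gamma+\delta).$$

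After a shift of time, the linear equation of the middle zone has a periodic solution with $x=c(t)=B\cos\varepsilon t$. The deviation $z=(u,v)$ from it satisfies exactly

$$u'=2\gamma u-v-\kappa(u+c-1)_++\kappa(-u-c-1)_+,\qquad v'=u.\tag{3}$$

The vector field is Lipschitz and solutions lie on $x=\pm1$ only for a null set of times. Hence the flow is $C^1$ in the initial data and parameters.

Since $F-F_c=\mu\omega(1+o(1))$, it suffices to prove the theorems with the region $|\mu|<\mu_1$, for a large constant $\mu_1$. Below, $C$ and $k$ denote positive constants, and $\asymp$ means equality up to such factors.

## III. LIMIT CYCLES OF THE FROZEN CIRCUIT

Where $|c|<1$, put $\ell=(1-c^2)/2$, $m=\ell'/\ell$ and $(U,V)=z/\ell$. Then

$$\begin{aligned}U'&=2\gamma U-V-\kappa\Big(U-\frac2{1+c}\Big)_++\kappa\Big(-U-\frac2{1-c}\Big)_+-mU,\\ V'&=U-mV.\end{aligned}\tag{4}$$

The *frozen circuit* is (4) with $m=0$ and constant $c\in[-1,1]$. At $c=\pm1$ one threshold is at infinity.

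Write the first equation as $U'=-qU-V-mU$. Here $q\in[-2\gamma,2\delta]$ is nondecreasing in $|U|$ on each side of zero. With $(U,V)=e^\rho(\cos\varphi,\sin\varphi)$,

$$\rho'=-q\cos^2\varphi-m,\qquad \varphi'=1+q\sin\varphi\cos\varphi\in[1-\delta,1+\delta].\tag{5}$$

Every nonzero solution therefore keeps returning to $\Sigma=\{U=0,V<0\}$. Each such *turn* lasts longer than $\pi$ and at most $2\pi/(1-\delta)$. Let $\nu=\sqrt{1-\gamma^2}$, $\nu_\delta=\sqrt{1-\delta^2}$ and $T_0=2\pi/\nu$.

In the frozen circuit $d\rho/d\varphi$ decreases with $q$, as in the uniqueness argument of Massera [1954]. The return map $\rho\mapsto R$ thus has $0<R_\rho\le1$, with $R_\rho<1$ if the turn enters an outer zone. For turns that do not, $R-\rho=\gamma T_0$. As $\rho\to\infty$, the limit of $R-\rho$ is at most

$$\pi(\gamma/\nu-\delta/\nu_\delta)<0.\tag{6}$$

So there is a unique limit cycle. It is hyperbolic and attracts every nonzero solution. Its position $\rho_*(c)$ on $\Sigma$ and its period $T_*(c)$ are $C^1$ in $c$.

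**Lemma 1.** *The period $T_1=T_*(1)$ is greater than $T_0$.*

*Proof.* Put $P=w^2+2\delta w+1$ and $Q=P-\kappa w$. The ratio $w=U'/U$ obeys $w'=-P$ in $U>1$ and $w'=-Q$ in $U<1$. Let the cycle enter $U>1$ with slope $w_+>0$ and leave it after a time $t$ with slope $w_-<0$. All integrals and differences $[\,\cdot\,]$ below run from $w_-$ to $w_+$. A full linear turn takes time $T_0$ and multiplies $U$ by $e^{\gamma T_0}$, so

$$\int\frac{w\,dw}P=0,\qquad \int\frac{w\,dw}Q=\gamma T_0,\qquad T_1-T_0=\int\Big(\frac1P-\frac1Q\Big)dw.$$

Differentiate in $\delta$ at fixed $\gamma$. Write $M_j=\int w^jP^{-2}dw$ and $X=[w/P]>0$. By the second identity, $w\,\partial_\delta w/Q$ has a common value $\chi$ at the two endpoints. The first identity gives $-\kappa\chi X=2M_2$. The third then gives

$$\partial_\delta T_1=2M_2[1/P]/X-2M_1.$$

Let $E=-[(1+\delta w)/P]$. We have

$$t=M_0+2\delta M_1+M_2,\qquad X=M_0-M_2,\qquad E=2M_1+\delta(M_0+M_2).$$

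Eliminating the $M_j$ yields

$$\nu_\delta^2X\,\partial_\delta T_1=\delta(\nu_\delta^2X^2+E^2)-tE.\tag{7}$$

Put $\psi=\nu_\delta t/2\in(0,\pi/2)$, $S=\sin2\psi/\nu_\delta$, $s=\tan\psi$ and $p=\tanh(\delta t/2)$. Solving the linear equation in $U>1$ gives

$$w_\pm=-\delta\pm\frac{e^{\pm\delta t}-\cos2\psi}{S},\qquad P(w_\pm)=\frac{2e^{\pm\delta t}(\cosh\delta t-\cos2\psi)}{S^2}.$$

Hence

$$\nu_\delta^2X^2+E^2=S^2,\qquad E=S\,\frac{2\nu_\delta ps-\delta(s^2-p^2)}{p^2+s^2}.$$

So (7) has the sign of

$$s^2(1+S/t)-p^2(1-S/t)-2\psi s\,\frac{p}{\operatorname{artanh}p}.$$

Comparison of power series gives $p/\operatorname{artanh}p\le1-p^2/3$. The last expression is therefore at least

$$s\Big(\tan\psi+\frac{\sin^2\psi}{\psi}-2\psi\Big)+p^2\Big(\frac{2\psi\tan\psi}3-1+\frac{\sin2\psi}{2\psi}\Big).$$

The first bracket is positive by Wilker's inequality $(\sin\psi/\psi)^2+\tan\psi/\psi>2$ [Sumner et al., 1991]. The second is positive because $1-\sin2\psi/(2\psi)\le2\psi^2/3$. Thus $T_1$ increases strictly with $\delta$.

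At $\delta=\gamma$ we have $R>\rho$ everywhere, so the cycle goes to infinity as $\delta\downarrow\gamma$. Then $w_\pm\to\pm\infty$ and $T_1-T_0\to0$. ∎

## IV. TORUS AND ENTRAINMENT

Call a time interval *slow* if $|c|<1$ on it and $|c'|,|m|,|m'|$ stay below a small constant. One turn of (4) is a map $(\rho,t)\mapsto(R,t+T)$, with orbits $(\rho_j,t_j)$. Let $e_j$ bound $|c'|+|m'|$ during turn $j$. The *strip* is a fixed narrow neighbourhood of $\rho=\rho_*(c(t))$.

**Lemma 2.** *There is $\lambda<1$ such that the following hold on every slow interval.*

*(a) The strip is mapped into itself. Outside it, each turn brings $\rho$ into it or closer to it by a fixed amount. Inside it,*

$$0<R_\rho\le\lambda,\qquad |T_\rho|\le C,\qquad |R_t|+|T_t|\le Ce_j.$$

*(b) A graph $\rho=G(t)$ of small slope in the strip is mapped to another such graph, with slope*

$$\frac{R_\rho G'+R_t}{1+T_t+T_\rho G'}.\tag{8}$$

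*Vertical distances from the graph shrink by the factor $\lambda$.*

*(c) If $\sum e_j\le C$, the derivative of any number of turns in the strip is bounded. Along an invariant graph, $dt_j/dt_i\asymp1$.*

*Proof.* A turn depends on $t$ only through $c(t+\cdot)$ and $m(t+\cdot)$. By the variational equation and dominated convergence, $R$, $T$ and their first derivatives are continuous at frozen data. This is uniform for $c\in[-1,1]$ and bounded $\rho$, so (a) follows there from Sec. III. For large $|\rho|$, use the linear growth $\gamma T_0$ or the loss (6).

For (b), formula (8) is the chain rule. The vertical factor is at most $\sup R_\rho+C\sup|G'|$, and we enlarge $\lambda$ slightly.

For (c), the norm $|dt|+M|d\rho|$, with $M$ large, grows by at most $1+Ce_j$ per turn. By (8) the slopes along an orbit are summable, and $dt_{j+1}/dt_j=1+O(e_j+|G'(t_j)|)$. ∎

**Proof of Theorem 1(i).** If $\mu\le-\mu_1$, then $2\ell=1-B^2+B^2\sin^2\varepsilon t$ gives $|m|\le\mu_1^{-1/2}$ and $|m'|\le3/\mu_1$. The whole time axis is slow. By Lemma 2(b), the graph transform is a contraction on $2\pi\Lambda$-periodic graphs with small Lipschitz constant. Its fixed graph generates the torus, which attracts every solution except $z=0$ by Lemma 2(a,b). ∎

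For $B\ge1$ let $t_*=\Lambda\arccos(1/B)$. On $(t_*,\pi\Lambda-t_*)$ we have

$$m=\varepsilon\cot\varepsilon(t-t_*)+\varepsilon\cot\varepsilon(t+t_*).\tag{9}$$

Let $r(t)$ be the distance to the ends of this interval. Then $|m|\le2/r$ and $|m'|\le C/r^2$, while $|c'|\le\varepsilon B$ is at most $\pi$ divided by the interval's length. For a large constant $K$, the part where $r\ge K$ is therefore slow, with $\sum e_j\le C$.

**Proof of Theorem 1(ii).** Let $\mu\ge\mu_1$, so that $t_*\ge\sqrt{\mu_1}$ for small $\varepsilon$. The constants in this proof are independent of $\mu_1$. Put $V_0=|c'(t_*)|\asymp B\varepsilon^2t_*$.

The linear equation of the zone $x>1$ has a periodic solution $z^o$ with $u^o=-\kappa c'+O(B\varepsilon^2)$. On $|t|\le t_*$ we have $c-1\ge kV_0(t_*-|t|)$ and $|u^o|\le CV_0$. Within a bounded distance of $t_*$ we have $u^o=\kappa V_0(1+O(1/t_*))$. Hence $c+u^o\ge1+kV_0$ on $[-t_*+C,t_*]$.

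On this interval the difference $z-z^o$ obeys (5) with $m=0$ and a secant slope $q\in[-2\gamma,2\delta]$. This slope equals $2\delta$ whenever $u>u^o$. So (6) bounds the change of logarithmic radius per turn, and

$$|z-z^o|(t)\le Ce^{-k(t+t_*)}|z-z^o|(-t_*),\qquad |t|\le t_*.\tag{10}$$

Next consider the passage from $t_*$ to $\pi\Lambda-t_*$. At both ends of its slow part $\ell\asymp V_0$, and the remaining time is bounded. Lemma 2(a) and Gronwall's inequality give

$$|z(\pi\Lambda-t_*)|\le C\max(V_0,|z(t_*)|).$$

Let $\mathcal B$ be the disc of radius $\kappa V_0/2$ about $z^o(t_*)$. It stays at distance $\asymp V_0$ from the origin. Solutions from $\mathcal B$ need only boundedly many turns to reach the strip, so the passage has bounded derivative on $\mathcal B$ by Lemma 2(c). If the slow part is empty, Gronwall's inequality alone gives both bounds.

With $\Pi$ based at $t_*$, we obtain

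$$|\Pi z-z^o(t_*)|\le Ce^{-2kt_*}\max(V_0,|z|).$$

For large $\mu_1$, every orbit enters $\mathcal B$ and remains there. By (10) it then spends all but a bounded part of $[-t_*,t_*]$ in $x>1$. Thus $\|D\Pi\|\le Ce^{-2\delta t_*}<1$ on $\mathcal B$. ∎

## V. HORSESHOES IN THE TRANSITION REGION

From now on $\mu_1$ is fixed and $0\le\mu\le\mu_1$, so $t_*^2=2\mu+O(\varepsilon^2)$. Enlarge $K$ so that $[K,\pi\Lambda-K]$ is slow. We may take $e_j=C(\varepsilon+r(t_j)^{-2})$.

Join the segment $\rho=\rho_*(1)$, $K\le t\le K+1$, to its image by a fixed smooth cutoff, and take all forward images. This produces an invariant graph $\rho=G(t)$, with $G'(t_j)=O(e_j)$ by (8).

Put $\theta=t-\pi\Lambda$. As $\varepsilon\to0$, the rescaled state $-z/\varepsilon^2$ obeys

$$u'=2\gamma u-v-\kappa(u-d)_+,\qquad v'=u,\qquad d=\theta^2/2-\mu.\tag{11}$$

The corresponding limit of (4) has $c=-1$ and $m=2\theta/(\theta^2-2\mu)$. The frozen cycle crosses its threshold transversally. For large $K$ the limiting return map is therefore holomorphic for $\rho$ near $\rho_*(-1)$, $\operatorname{Re}\theta\le-K$, and $\mu$ near $[0,\mu_1]$.

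The estimates of Lemma 2(b) hold on this domain, and a turn moves $\theta$ to the right. The graph transform is thus a contraction on holomorphic graphs of small slope over the half-plane. Its fixed graph $G_0(\theta,\mu)$ is analytic.

By (9), the true and limiting return maps differ by $O(\varepsilon^2\theta^2)$ for $-\Lambda\le\theta\le-K$. Vertical contraction gives $G(\pi\Lambda+\theta)=G_0(\theta)+O(\varepsilon^2)$ for bounded $\theta$. The slopes converge too, by (8).

Take the solution that meets $\Sigma$ at time $\pi\Lambda+\theta$ with $\rho=G+h$, and define

$$\Gamma(\theta,\mu;h)=-z(\pi\Lambda+K)/\varepsilon^2,\qquad \Gamma(\theta,\mu)=\Gamma(\theta,\mu;0).$$

As $\theta$ runs through one turn, $\Gamma(\cdot,\mu)$ traces a simple regular closed curve, the *reset cycle*. It converges in $C^1$ to the analogous curve $\Gamma_0$ of (11), and

$$\Gamma=\Gamma_0+O(\varepsilon^2).\tag{12}$$

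At $\mu=0$ the origin is a solution for all time, so the reset cycle winds once around it. At $\mu=\mu_1$, by (10), the curve passes through the disc $\mathcal B$ at time $t_*$, after which the origin is a solution. Its winding number is then zero. Therefore **both $\Gamma$ and $\Gamma_0$ pass through the origin for some $\mu\in(0,\mu_1)$.**

**Proof of Theorem 1(iii).** Fix a small $s_0>0$. By Lemma 1, $T_*(\cos s)\ge T_0+k$ for $0\le s\le s_0$. By continuity there is an open interval of $\mu$ on which the distance from $\Gamma$ to the origin lies between $e^{-\gamma s_0\Lambda}$ and $2e^{-\gamma s_0\Lambda}$. Let $\hat\theta\le-K-1$ be a bounded parameter of a nearest point. Base $\Pi$ at time $K$ and define

$$\mathcal Q=\{\varepsilon^2\Gamma(\theta,\mu;h):\ \hat\theta\le\theta\le\hat\theta+1,\ |h|\le e^{-2\gamma s_0\Lambda}\}.$$

This is an embedded rectangle, since a turn lasts longer than $1$. Call $\theta=\hat\theta$ its left side and $\theta=\hat\theta+1$ its right side. It follows a uniformly $C^1$ regular arc, and its width is much smaller than its distance from the origin. The polar angle therefore has bounded oscillation on $\mathcal Q$.

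In the linear zone $|z|$ grows like $e^{\gamma t}$, while $k\varepsilon^2\le\ell\le1$. Every solution from $\mathcal Q$ thus reaches the strip by time $(s_0+o(1))\Lambda$. At the end of the slow interval it is within $e^{-k\Lambda}$ of $G$, where $k$ is independent of small $s_0$. We choose $2\gamma s_0<k$.

We now count turns. In the strip, contraction gives turn durations $T_*(c)+o(1)$, apart from $o(\Lambda)$ turns. Solutions from the left side stay linear until time $(s_0+o(1))\Lambda$. Solutions from the right side have $|z(K)|\asymp\varepsilon^2$ and reach the strip in bounded time. The numbers of turns of the two sides therefore differ by

$$\Lambda\int_0^{s_0}\Big(\frac1{T_0}-\frac1{T_*(\cos s)}\Big)ds+o(\Lambda)\ge k\Lambda.$$

Choose a continuous polar angle on $\mathcal Q$. Let $\mathcal Q_j$ be the set of points whose angle reaches $2\pi j-\pi/2$ during $[\pi\Lambda+\hat\theta,\pi\Lambda+\hat\theta+1]$. These compact sets are disjoint, and $\Pi\mathcal Q_j\subset\mathcal Q$.

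For at least $k\Lambda$ values of $j$, every path in $\mathcal Q$ joining the two sides contains a subpath in $\mathcal Q_j$ whose image again joins the two sides. Nested subpaths realize every itinerary. By compactness, the maximal invariant set in the union of these $\mathcal Q_j$ factors onto the full shift. ∎

## VI. STRANGE ATTRACTORS

Assume now $\delta\ge1/\sqrt2$. We first show that the orbit which is reset onto the focus never grazes a breakpoint.

**Lemma 3.** *Let $\tau=\sqrt{2\mu}>0$. If a solution of (11) vanishes for $\theta\ge\tau$ and is unbounded as $\theta\to-\infty$, then $w=u-d$ has only simple zeros.*

*Proof.* We have $w''+pw'+w=f$, where $f=-1+2\gamma\theta-d$, with $p=-2\gamma$ for $w<0$ and $p=2\delta$ for $w>0$. We use the following consequence of integration by parts. If $\phi\ge0$ is strictly increasing and $\Omega,r>0$, then

$$\int_0^r\sin\Omega(r-r')\,\phi(r')\,dr'>0.\tag{13}$$

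Suppose $\theta_g$ is a double zero. Since $w=-d$ for $\theta\ge\tau$, we have $\theta_g<\tau$.

It is impossible that both $\theta_g\le0$ and $f(\theta_g)\le0$. Indeed $f$ increases on $\theta\le0$, so (13) in backward time would give $w<0$ for all $\theta<\theta_g$. The solution would then tend to zero as $\theta\to-\infty$.

Let $(\tau-s,\tau)$ be the last interval on which $w>0$, so that $\theta_g\le\tau-s$. On it $y(r)=u(\tau-r)$ satisfies

$$y''-2\delta y'+y=\kappa(\tau-r),\qquad y(0)=y'(0)=0.\tag{14}$$

With $H(r)=e^{\delta r}\sin(\nu_\delta r)/\nu_\delta$, this gives

$$y(r)=\kappa\int_0^rH'(r-r')\,r'(\tau-r'/2)\,dr'.$$

Since $\nu_\delta\le1/\sqrt2\le\delta$, we have $H'>0$ on $[0,3]$. Thus $y>0\ge d$ for $0<r\le\min(3,2\tau)$, and $s>\min(3,2\tau)$. If $s\ge2\tau$, then $\theta_g\le-\tau$ and $f(\theta_g)<0$, which was excluded. So $3<s<2\tau$.

For $0\le\theta\le\tau-3$ we have $f>3\theta$ and $f'+\delta f>0$. It follows that $f(\theta_g)>0$, and that $e^{\delta\theta}f$ increases on $[\theta_g,\tau-3]$. By (13), $w>0$ on $(\theta_g,\tau-3]$. Hence $\theta_g=\tau-s$.

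Put $\zeta=\delta+i\nu_\delta$, which has modulus one. Solve (14) for $y'-\bar\zeta y$ and insert the grazing conditions $y(s)=-s(\tau-s/2)$, $y'(s)=s-\tau$. The result is

$$\kappa e^{\zeta s}(\tau-\bar\zeta)=\kappa(\tau-s-\bar\zeta)+\zeta(s-\tau)+s(\tau-s/2).$$

Now $\kappa>1$, $|\tau-s|\le\tau$, and $e^{\delta s}\ge s+5$ for $s\ge3$. Taking moduli gives

$$(s+5)(\tau-1)\le2\tau+1+s\tau-s^2/2,$$

that is, $3\tau+s^2/2-s\le6$. This contradicts $s>3$ and $\tau>3/2$. ∎

For the rest of the section, lengths and angles refer to the complex coordinate $u-(\gamma-i\nu)v$. In it the linear flow is multiplication by $e^{(\gamma+i\nu)t}$.

Let $\mu_*$ be the largest $\mu<\mu_1$ for which $\Gamma_0$ contains the origin, say $\Gamma_0(\theta_*,\mu_*)=0$. By Lemma 3 and the analyticity of $G_0$, the map $\Gamma_0$ is analytic near $(\theta_*,\mu_*)$. So is the signed distance $\Delta(\mu)$ from the origin to this arc, and $\Delta\ne0$ just above $\mu_*$. Orient the unit normal $\mathbf n_0$ at the origin so that $\Delta>0$ there. Analyticity gives

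$$\Delta'(\mu)/\Delta(\mu)\to\infty\qquad\text{as }\mu\downarrow\mu_*.\tag{15}$$

Let $\vartheta$ be the asymptotic phase of the frozen circuit with $c=1$, measured in time modulo $T_1$. On $\Sigma$ it is

$$\vartheta(\rho)=\sum_{j\ge0}\big(T_1-T(R^j(\rho))\big).$$

The series converges geometrically. Thus $\vartheta$ is $C^1$, and it is smooth off the single orbit tangent to $U=1$. Its gradient is nonzero because it increases at unit rate along the flow.

Fix an open disc $\mathbb D$ about the origin with closure in $|U|<1$. Call a unit vector $\mathbf n$ *good* if the isochron $\vartheta=0$ has a point $Y_*\in\mathbb D$, off the tangent orbit, at which its normal is $\mathbf n$, its curvature is nonzero, and $\langle Y_*,\mathbf n\rangle>0$.

**Lemma 4.** *The good directions form an open set of full measure.*

*Proof.* For very negative $\rho$ we have $\vartheta(\rho-\gamma T_0)=\vartheta(\rho)+T_1-T_0$. Flowing backward from $\Sigma$ shows that the isochron contains the regular curve

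$$Y(\rho)=\mathrm{const}\cdot\exp\big(\rho-(\gamma+i\nu)\vartheta(\rho)\big).$$

By Lemma 1 it spirals infinitely often into the origin. For each $\mathbf n$, the function $\langle Y(\rho),\mathbf n\rangle$ therefore has a positive local maximum in $\mathbb D$. Only countably many points of the curve lie on the tangent orbit. By Sard's theorem, the normals at points of zero curvature form a null set. Openness follows from the implicit function theorem. ∎

Grazing can also occur midway between the peaks of the drive. A frozen cycle that does not enter $x<-1$ is $x=c+(1-c)U_1(t)$, where $U_1$ is the cycle for $c=1$. Its *gap* $1+\min x$ equals $1+c-(1-c)|\min U_1|$. This vanishes at exactly one value $c_*\in(-1,1)$, with nonzero derivative.

By symmetry, tangency to $x=1$ occurs only at $-c_*$, with gap $1-\max x$. Fix small neighbourhoods of $\pm c_*$ on which the respective gaps have nonzero derivative. Outside them, all turns in a sufficiently narrow strip are uniformly transversal.

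The *reference solution* is the solution with $\mu=\mu_*$ that lies on $G$ at time $\pi\Lambda+\theta_*$. Let $t_e$ be its first time on $\Sigma$ after $\lfloor\log\log\Lambda\rfloor$. Fix $\eta>0$ and a compact set $\mathcal N$ of good directions. Call $\Lambda$ *admissible* if:

- the direction $\mathbf n=e^{i\nu(t_e-K)}\mathbf n_0$ belongs to $\mathcal N$;
- in the neighbourhoods of $\pm c_*$, every turn of the reference solution has $|\mathrm{gap}|\ge\eta\varepsilon$.

**Lemma 5.** *The inadmissible $\Lambda$ have upper density at most $C(\eta+|S^1\setminus\mathcal N|)$.*

*Proof.* Let $D=\partial_\Lambda+\varepsilon t\,\partial_t$, which is differentiation at fixed $\varepsilon t$. By (9), $D$ applied to $c(t+\cdot)$ or $m(t+\cdot)$ is $O(\varepsilon/r)$. The same then holds for $DR$ and $DT$. Differentiating the invariance of $G$ gives

$$|DG(t_{j+1})|\le\lambda|DG(t_j)|+C\varepsilon/r(t_j),$$

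so $DG=O(\varepsilon/r)$.

Along the reference solution put $\chi_j=dt_j/d\Lambda-\varepsilon t_j$, with turns labelled from the final one. Then

$$\chi_{j+1}=\frac{dt_{j+1}}{dt_j}\,\chi_j-\varepsilon T+O(\varepsilon/r(t_j)),$$

and the final value is $-\varepsilon\theta_*$. The errors sum to $O(\varepsilon\log\Lambda)$. Solving backward with Lemma 2(c) shows that $\chi_j\asymp1$ whenever $t_j\le(\pi-k)\Lambda$.

In particular, $t_e$ increases with $\Lambda$ at a rate $\asymp1$, apart from boundedly many jumps per unit interval. The first condition therefore excludes a length $O(|S^1\setminus\mathcal N|)$ from each unit interval.

Near $\pm c_*$ we have $|c'|\asymp\varepsilon$, $m=O(\varepsilon)$ and $m'=O(\varepsilon^2)$. Iterating (8) gives $G'=c'(\rho_*'(c)+o(1))$. The derivative of the gap along $G$ is thus $c'$ times the derivative of the frozen gap, up to $o(\varepsilon)$. It has fixed sign and size $\asymp\varepsilon$, whereas $D(\mathrm{gap})=O(\varepsilon^2)$.

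Successive gaps consequently differ by $\asymp\varepsilon$, and each moves monotonically with $\Lambda$ at speed $\asymp\varepsilon$. In a unit interval of $\Lambda$ only boundedly many turns can violate the second condition, each on a length $O(\eta)$. ∎

We can make $\eta$ and $|S^1\setminus\mathcal N|$ arbitrarily small. It is therefore enough to show that every admissible sequence $\Lambda\to\infty$ has a subsequence along which the rescaled maps converge to (2).

Pass to a subsequence along which $\mathbf n$ converges, and take a point $Y_*$ belonging to the limiting good direction. Let $\ell_*$ be $\ell(t_e)$ at $\mu=\mu_*$, and use $Y=z(t_e)/\ell_*$ as the state variable.

**Lemma 6.** *For $(Y,\mu)$ in a fixed neighbourhood of $(Y_*,\mu_*)$, the solution meets $\Sigma$ at a time $\pi\Lambda+\Theta(Y,\mu)$ with $\Theta$ near $\theta_*$. The function $\Theta$, and $\Gamma$ near $(\theta_*,\mu_*;0)$, have derivatives of each order bounded uniformly in $\Lambda$. The final height $h=\rho-G$ is exponentially small in $\Lambda$ in every $C^n$ norm. Along a further subsequence,*

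$$\Theta\to\Phi(\vartheta(Y),\mu)\ \text{ in }C^\infty,\qquad \Phi(0,\mu_*)=\theta_*,\qquad \Phi_\vartheta\ne0.\tag{16}$$

*Proof.* Near $t_e$, Eq. (4) converges to the frozen circuit with $c=1$. Any fixed number of initial turns is therefore transversal. After sufficiently many of them, a small neighbourhood of $Y_*$ is as close as we wish to the reference solution.

Count turns from $t_e$ and put $E_j=e_j+\lambda_1^j$, where $\lambda<\lambda_1<1$. All derivatives of positive order of $c$ and $m$ in $(t,\mu)$ are $O(e_j)$. Lemma 2 then shows that the first derivatives of $t_j$ in $(Y,\mu)$ are $O(1)$, and those of $\rho_j$ are $O(E_j)$.

The gaps near $\pm c_*$ thus have derivatives $O(\varepsilon)$. They stay at least $\eta\varepsilon/2$ in modulus on a fixed small neighbourhood. The extrema of $x$ there are nondegenerate. So the least crossing speed $\varpi_j$ in (4) is at least $k\sqrt\varepsilon$ near $\pm c_*$, and at least $k$ elsewhere.

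Regard one turn as a function of $\rho$ and of the holomorphic functions $c(t+\cdot)$, $m(t+\cdot)$. By Rouché's theorem its crossing times continue holomorphically under perturbations of size $k\varpi_j^2$. The first derivative of the turn stays bounded on this ball, since the two vector fields agree at a crossing and the variation of the crossing time cancels. Cauchy's estimate bounds its derivatives of order $i$ by $C\varpi_j^{2-2i}$.

Suppose the derivatives of $t_j$ and $\rho_j$ of orders $1,\dots,n-1$ are $O(1)$ and $O(E_j)$, respectively. Those of order $n$ satisfy the linearized recursion with a source of size

$$O\Big(E_j+\sum_{i=2}^n\varpi_j^{2-2i}E_j^i\Big)=O(E_j).$$

Here we used that $E_j\asymp\varepsilon$ wherever $\varpi_j$ can be small. Since $\sum E_j\le C$, Lemma 2(c) bounds the derivatives of $t_j$. Contraction in $\rho$ then gives $O(E_j)$ for those of $\rho_j$, which completes the induction.

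The same argument, started on the initial arc of $G$, bounds the derivatives of $G$ near $\pi\Lambda+\theta_*$. With Lemma 3 it bounds those of $\Gamma$. The height $h$ is exponentially small by Lemma 2(b), and its derivatives are so by interpolation.

Finally, let first $\Lambda\to\infty$ and then $j\to\infty$. The $j$th return approaches the point of $G$ at time $t_e+jT_1-\vartheta(Y)$, and the rest of the passage is uniformly Lipschitz. Every limit of $\Theta$ thus depends on $Y$ only through $\vartheta$. Lemma 2(c) gives $\Phi_\vartheta\ne0$. ∎

**Proof of Theorem 2.** Put

$$\sigma=\ell_*\varepsilon^{-2}e^{-\gamma(t_e-K)},\qquad W(\theta,\mu)=e^{i\nu(t_e-K)}\Gamma(\theta,\mu).$$

Then $\sigma\asymp t_e^2e^{-\gamma t_e}\to0$, and $\varepsilon$ is smaller than every power of $\sigma$. By (12) and interpolation, $\Gamma-\Gamma_0=O(\varepsilon)$ in $C^1$ near $(\theta_*,\mu_*)$.

Since $m<\gamma$ on $[K,t_e]$, a linear solution with $Y\in\mathbb D$ at time $t_e$ lies in the middle zone throughout this interval. As long as its value is in $\mathbb D$, the map $\Pi$ based at $t_e$ is therefore

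$$\Pi(Y,\mu)=\sigma^{-1}W(\Theta(Y,\mu),\mu)+O(e^{-k\Lambda}),\tag{17}$$

with the error measured in any $C^n$ norm. It is analytic, because all crossings are transversal.

We next locate a fold whose image returns to it. By (16) and the nonzero curvature at $Y_*$, the implicit function theorem solves

$$\Theta(Y,\mu)=\theta,\qquad \langle\nabla_Y\Theta(Y,\mu),W_\theta(\theta,\mu)\rangle=0$$

for $Y=Y(\theta,\mu)$ near $(\theta_*,\mu_*)$. This function is bounded in $C^1$, and $Y(\theta_*,\mu_*)\to Y_*$.

Consider the equation $W(\theta,\mu)-\sigma Y(\theta,\mu)=0$. Its component perpendicular to $\mathbf n$ determines $\theta(\mu)$, with $\theta(\mu_*)=\theta_*+O(\sigma)$. At $\mu=\mu_*$ the remaining component is $-\sigma\langle Y_*,\mathbf n\rangle+o(\sigma)<0$. At any fixed $\mu$ slightly above $\mu_*$ it has a positive limit, by the orientation of $\mathbf n_0$. Hence there are solutions

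$$(\hat Y,\hat\theta,\hat\mu)\to(Y_*,\theta_*,\mu_*),\qquad \hat\mu>\mu_*.$$

At such a solution let $\hat{\mathbf e}=W_\theta/|W_\theta|$, let $\hat{\mathbf n}$ be the unit normal close to $\mathbf n$, and put $p=\langle W_\mu,\hat{\mathbf n}\rangle$. The point $W=\sigma\hat Y$ is within $O(\sigma)$ of the point of the curve nearest the origin. Thus $\Delta(\hat\mu)\asymp\sigma$ and $p=\Delta'(\hat\mu)+O(\sigma)$. By (15), $p/\sigma\to\infty$.

As in the usual renormalization near a tangency [Palis & Takens, 1993, Ch. 3], set

$$Y=\hat Y+\sigma\xi_1\hat{\mathbf e}+(\sigma^2\alpha+\sigma^{5/2}\xi_2)\hat{\mathbf n},\qquad \mu=\hat\mu+\sigma^3\alpha/p.$$

Note that $\mu-\hat\mu=o(\sigma^2)$ and $\partial_{\hat{\mathbf e}}\Theta(\hat Y,\hat\mu)=0$. Taylor's formula gives

$$\Theta-\hat\theta=\sigma^2\big(\tfrac12\xi_1^2\,\partial^2_{\hat{\mathbf e}}\Theta+\alpha\,\partial_{\hat{\mathbf n}}\Theta+o(1)\big),$$

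$$W(\Theta,\mu)=\sigma\hat Y+|W_\theta|(\Theta-\hat\theta)\hat{\mathbf e}+W_\mu(\mu-\hat\mu)+O(\sigma^4).$$

By Lemma 6, both expansions hold in every $C^n$ norm on compact sets of $(\xi_1,\xi_2,\alpha)$. Substituting in (17), we find that $\Pi$ becomes

$$(\xi_1,\xi_2)\mapsto\big(A_1\xi_1^2+A_2\alpha+o(1),\ O(\sigma^{1/2})\big).$$

The limits $A_1=\lim\frac12|W_\theta|\partial^2_{\hat{\mathbf e}}\Theta$ and $A_2=\lim|W_\theta|\partial_{\hat{\mathbf n}}\Theta$ are nonzero by (16) and the choice of $Y_*$. Taking $A_1\xi_1$ and $A_1A_2\alpha$ as new variables gives (2). At fixed $\omega$ the amplitude $F$ is affine in $\mu$, so the theorem follows. ∎

## VII. CONCLUSION

We have proved that the MLC variant circuit, with its original parameters and a sinusoidal source, has horseshoes of arbitrarily large entropy and strange attractors for positive measure sets of amplitudes. At low frequency all chaos is confined to a band of width $O(\omega)$ around $F_c(\omega)$, which separates an attracting torus from global entrainment.

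The threshold $\omega_0$ is not explicit, so the theorems do not certify the particular attractor reported at $\omega=0.105$. The attractors constructed here are also small in phase space. It is nevertheless suggestive that $F_c(0.105)\approx0.390$, close to the amplitudes $0.383$ and $0.389$ at which chaos was displayed in [Thamilmaran et al., 2000].
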